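\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsfonts}

\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\br}{\operatorname{br}}
\newcommand{\e}{\operatorname{e}}
\newcommand{\fitt}{\operatorname{Fitt_0}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\ol}{\overline}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\title[The Colength Formula for Licci Ideals]
{\sc An Elementary Proof of the Colength Formula for Licci Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Chan, Liu and Ulrich expressed the colength of an $\fm$-primary
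  licci ideal in a Gorenstein local ring as an alternating sum of
  Hilbert-Samuel multiplicities, taken along links defined by minimal
  reductions. Their proof obtains the links from the theory of
  universal linkage and the formula from Gorenstein duality. We derive
  both from one elementary fact: the module $(\fc:\fa)/\fc$ does not
  depend on the parameter ideal $\fc\subset\fa$. The argument works in
  any Cohen-Macaulay local ring with infinite residue field. As
  applications, we recover their formulas for the Buchsbaum-Rim
  multiplicity in dimension two, again without the Gorenstein
  hypothesis.
\end{abstract}

\maketitle

Consider an $\fm$-primary ideal $\fa$ in a $d$-dimensional
Cohen-Macaulay local ring $(R,\fm)$ whose residue field is infinite.
The Hilbert-Samuel multiplicity $\e(\fa)$ is a colength, namely that of
any minimal reduction of $\fa$. The main theorem of Chan, Liu and
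Ulrich~\cite[2.1 and 2.2]{CLU} goes in the opposite direction. Suppose
that $R$ is Gorenstein and that it takes $n$ links to pass from $\fa$
to a complete intersection. Then this can be done by links
$\fa=\fa_0\sim\dots\sim\fa_n$ in which $\fa_i\sim\fa_{i+1}$ is defined
by a minimal reduction of $\fa_i$, and for such links
\begin{equation}\label{eq:main}
  \ell(R/\fa)=\sum_{i=0}^n(-1)^i\e(\fa_i).
\end{equation}

Once the links are given, (\ref{eq:main}) is deduced in \cite{CLU} by a
short duality argument. Most of the work lies in their existence, which
is quoted from Huneke and Ulrich~\cite[proof of 2.5]{HU3}. The method
of Huneke and Ulrich adjoins a new matrix of variables for each link,
shows that the resulting generic links deform the given
ones~\cite[2.17]{HU2}, localizes to obtain universal links, and
specializes these back to $R$~\cite[2.2 and 2.4]{HU3}. It relies on the
theorem of Peskine and Szpiro~\cite{PS} that linkage in a Gorenstein
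ring preserves the Cohen-Macaulay property, and on the behavior of
links of Cohen-Macaulay ideals under specialization~\cite[2.12]{HU1}.
Recent work follows the same route ({\em cf.}~\cite[Section~2]{JM},
\cite[Section~2]{HPU}).

We give a direct proof of both the existence of the links
(Theorem~\ref{existence}) and the formula (Theorem~\ref{colength}). It
uses no duality, no generic or universal links, and no theorem of
linkage theory, and $R$ need not be Gorenstein. The tool is Rees'
isomorphism $(\fc:\fa)/\fc\cong\Ext^d_R(R/\fa,R)$, whose right-hand
side does not involve $\fc$. An ideal in the middle of a sequence of
links contains two of the linking ideals, and the isomorphism carries
information from one to the other. Over $R$, this proves
(\ref{eq:main}). With one variable adjoined, it shows that the whole
sequence follows along when the first linking ideal is moved on a
straight line toward a minimal reduction.

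The plan of deforming links and then specializing them is due to Huneke
and Ulrich, and Rees' isomorphism has been used in linkage
since~\cite{PS}. Our contribution is the observation that, for ideals
of finite colength, one variable and a comparison of two lengths are
enough to carry out this plan.

Section~\ref{prelim} fixes the terminology and collects the standard
facts we need. The main theorem is proved in Section~\ref{main}.
Section~\ref{modules}, which plays no part in that proof, deduces the
formulas of \cite[2.4, 3.1 and 3.3]{CLU} for the Buchsbaum-Rim
multiplicity.

\section{Introduction to Reductions and Links}\label{prelim}

From now on $(R,\fm)$ is a Cohen-Macaulay local ring of dimension
$d\geq1$ with infinite residue field. (In dimension zero the only licci
ideal is $0$, and there is nothing to prove.) A {\em parameter ideal}
is an $\fm$-primary ideal generated by $d$ elements; these elements
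form a regular sequence. An ideal $\fb\subset\fa$ is a {\em reduction}
of $\fa$ if $\fa^{s+1}=\fb\fa^s$ for some $s$. We quote two textbook
results.

\begin{theorem}[Northcott-Rees~\cite{NR}; see {\cite[Chapters 8 and 11]{HS}}]\label{NR}
  An $\fm$-primary ideal $\fa$ has minimal reductions, and these are
  exactly its reductions generated by $d$ elements. Every reduction
  $\fb$ of $\fa$ satisfies $\e(\fb)=\e(\fa)$, and this number is
  $\ell(R/\fb)$ if $\fb$ is minimal.
\end{theorem}

\begin{theorem}[Rees; see {\cite[1.2.4]{BH}}]\label{Rees}
  Let $C\subset A$ be ideals of a Noetherian ring $T$, with $C$
  generated by a regular sequence of length $d$. Then
  \[ (C:A)/C\cong\Hom_T(T/A,T/C)\cong\Ext^d_T(T/A,T). \]
\end{theorem}

A {\em link} $\fa\sim\fa'$ between proper ideals is defined by an ideal
$\fc$, generated by a regular sequence, such that $\fc:\fa=\fa'$ and
$\fc:\fa'=\fa$. If $\fa$ is $\fm$-primary, then $\fc$ is a parameter
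ideal and hence $\fa'$ is $\fm$-primary. For otherwise $\fa$ would
contain an element regular on $R/\fc$, giving $\fa'=\fc$ and $\fa=R$.

A {\em chain of length $n$} from an $\fm$-primary ideal $\fa$ is a
sequence of links $\fa=\fa_0\sim\dots\sim\fa_n$ that ends in a
parameter ideal, and $\fa$ is {\em licci} if it admits a chain. We
write $\fc_i$ for the ideal defining $\fa_i\sim\fa_{i+1}$, and we put
$\fc_n=\fa_n$ and $\fa_{n+1}=R$. Thus
\begin{equation}\label{eq:chain}
  \fc_i:\fa_i=\fa_{i+1}\quad\text{and}\quad\fc_i:\fa_{i+1}=\fa_i
  \qquad\text{for }0\leq i\leq n.
\end{equation}
We speak of a {\em reduction chain} if each $\fc_i$ is a minimal
reduction of $\fa_i$.

Let $t$ be a variable and $R(t)=R[t]_{\fm R[t]}$, a local ring of
dimension $d$ with maximal ideal $\fm R(t)$. For an ideal $A$ of $R[t]$
and $\lambda\in R$, let $A(\lambda)\subset R$ be the image of $A$ under
$t\mapsto\lambda$. A statement holds for {\em general} $\lambda$ if it
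holds for all $\lambda$ outside finitely many residue classes modulo
$\fm$.

\begin{lemma}\label{general}
  Let $A$ and $C$ be ideals of $R[t]$.
  \begin{itemize}
  \item[(a)] If $AR(t)\subset CR(t)$, then $A(\lambda)\subset
    C(\lambda)$ for general $\lambda$.
  \item[(b)] $(C:A)(\lambda)=C(\lambda):A(\lambda)$ for general
    $\lambda$.
  \end{itemize}
\end{lemma}

\begin{proof}
  In (a) we have $gA\subset C$ for a polynomial $g\notin\fm R[t]$, and
  $g(\lambda)$ is a unit for general $\lambda$.

  For (b), multiplication by $q$ generators of $A$ gives an exact
  sequence
  \[ 0\longrightarrow R[t]/(C:A)\longrightarrow(R[t]/C)^q
     \longrightarrow Q\longrightarrow0. \]
  Each of the finitely many associated primes of $Q$ contains
  $t-\lambda$ for at most one residue class of $\lambda$. So for
  general $\lambda$ the element $t-\lambda$ is a nonzerodivisor on $Q$,
  and the map $R/(C:A)(\lambda)\to(R/C(\lambda))^q$ is still injective.
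  This is the assertion.
\end{proof}

\section{Colength and Links by Minimal Reductions}\label{main}

Let $S=R[t]_{(\fm,t)}$, and write $\ol A$ for the image in $S/tS=R$ of
an ideal $A$ of $S$. A {\em lift} of a parameter ideal $\fc$ is an
ideal $C$ of $S$ generated by $d$ elements with $\ol C=\fc$. The
element $t$ followed by these generators is a regular sequence, which
may be permuted because $S$ is local. Hence $C$ is generated by a
regular sequence and $t$ is a nonzerodivisor on $S/C$. It follows that
$t$ is a nonzerodivisor on $S/(C:A)$ for every ideal $A$.

We first show that a lift of the first linking ideal extends to the
whole chain. For Gorenstein rings, compare~\cite[2.16]{HU2}.

\begin{lemma}\label{lift}
  Let $\fa_0\sim\dots\sim\fa_n$ be a chain, let $A_0=\fa_0S$, and let
  $C_0\subset A_0$ be a lift of $\fc_0$. Then there are lifts
  $C_1,\dots,C_n$ of $\fc_1,\dots,\fc_n$ and ideals
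  $A_1,\dots,A_n$, $A_{n+1}=S$ such that
  \[ C_i:A_i=A_{i+1}\quad\text{and}\quad C_i:A_{i+1}=A_i
     \qquad\text{for }0\leq i\leq n. \]
\end{lemma}

\begin{proof}
  Let $A$ be an ideal of $S$ that contains a lift $C$ of some parameter
  ideal. Clearly $\ol{C:A}\subset\ol C:\ol A$. Since $t$ is a
  nonzerodivisor on $S/(C:A)$, the inclusion $(C:A)/C\subset S/C$
  remains injective modulo $t$. Theorem~\ref{Rees} therefore gives
  \[ (\ol{C:A})/\ol C\cong\Ext^d_S(S/A,S)\otimes_SR,\qquad
     (\ol C:\ol A)/\ol C\cong\Ext^d_R(R/\ol A,R). \]
  The lengths of these two modules are finite and independent of $C$.
  So if the equality $\ol{C:A}=\ol C:\ol A$ holds for one lift
  $C\subset A$ of one parameter ideal, it holds for all such lifts of
  all parameter ideals. In this case we call $A$ {\em good}.

  We construct good ideals $A_i$ with $\ol{A_i}=\fa_i$ by induction.
  The ideal $A_0$ is good, as one sees by taking $C=\fc_0S$. Suppose we
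  have $A_i$ for some $i\leq n$. If $i>0$, choose any lift $C_i\subset
  A_i$ of $\fc_i$. Put $A_{i+1}=C_i:A_i$ and $A'=C_i:A_{i+1}$. As $A_i$
  is good, $\ol{A_{i+1}}=\fc_i:\fa_i=\fa_{i+1}$. As $A_i\subset A'$,
  \[ \fa_i\subset\ol{A'}\subset\fc_i:\fa_{i+1}=\fa_i, \]
  so both inclusions are equalities. The second says that $A_{i+1}$ is
  good. The first gives $A'=A_i+(A'\cap tS)=A_i+tA'$, whence $A'=A_i$
  by Nakayama's Lemma. Finally, $\ol{A_{n+1}}=R$ forces $A_{n+1}=S$.
\end{proof}

\begin{theorem}\label{existence}
  Let $\fa$ be a licci $\fm$-primary ideal, and let $n$ be the least
  length of a chain from $\fa$. Then there is a reduction chain of
  length $n$ from $\fa$.
\end{theorem}

\begin{proof}
  We use induction on $n$, the case $n=0$ being trivial. For $n\geq1$
  it suffices to find a chain of length $n$ whose first link is defined
  by a minimal reduction of $\fa$. Indeed, the least length of a chain
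  from its second ideal is then $n-1$, and the induction hypothesis
  applies to that ideal.

  Start with any chain of length $n$ from $\fa$. Write
  $\fc_0=(x_1,\dots,x_d)$, choose a minimal reduction $(y_1,\dots,y_d)$
  of $\fa$, and apply Lemma~\ref{lift} to
  \[ C_0=\big((1-t)x_1+ty_1,\ \dots,\ (1-t)x_d+ty_d\big). \]
  Choose generators in $R[t]$ for the resulting ideals, $d$ of them for
  each $C_i$, and let $A_i$ and $C_i$ now denote the ideals of $R[t]$
  that they generate. Here we take $A_0=\fa R[t]$ and keep the
  displayed generators of $C_0$. After extension to $R(t)$ we have, for
  $0\leq i\leq n$ and large $s$,
  \begin{itemize}
  \item[(i)] $C_i:A_i=A_{i+1}$, \ $C_i:A_{i+1}=A_i$, \ and
    $1\in A_{n+1}$;
  \item[(ii)] $\fm^s\subset C_i$;
  \item[(iii)] $A_0^{s+1}=C_0A_0^s$.
  \end{itemize}
  Since $R(t)$ is a localization of $S$, (i) holds, and $C_iR(t)$ is
  either the unit ideal or generated by a regular sequence of length
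  $d=\dim R(t)$, which gives (ii). For (iii), note that $y_j\in
  C_0+(t-1)A_0$. Thus $\fa^{s+1}=(y_1,\dots,y_d)\fa^s$ implies
  $A_0^{s+1}=C_0A_0^s+(t-1)A_0^{s+1}$. Now apply Nakayama's Lemma over
  $R[t]_{(\fm,t-1)}$, of which $R(t)$ is also a localization.

  By Lemma~\ref{general}, and because the residue field is infinite,
  there is a $\lambda\in R$ for which the ideals $A_i(\lambda)$ and
  $C_i(\lambda)$ of $R$ satisfy (i)--(iii). Let $p\leq n$ be the least
  index with $A_{p+1}(\lambda)=R$. For $i\leq p$ the ideal
  $C_i(\lambda)\subset A_i(\lambda)$ is proper, hence a parameter ideal
  by (ii). By (i) we have $A_p(\lambda)=C_p(\lambda)$, and
  $\fa=A_0(\lambda)\sim\dots\sim A_p(\lambda)$ is a chain. The
  minimality of $n$ gives $p=n$, and (iii) shows that $C_0(\lambda)$ is
  a minimal reduction of $\fa$.
\end{proof}

\begin{theorem}\label{colength}
  Every chain $\fa=\fa_0\sim\dots\sim\fa_n$ satisfies
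  \begin{equation}\label{eq:add}
    \ell(R/\fa_i)+\ell(R/\fa_{i+1})=\ell(R/\fc_i)
    \qquad\text{for }0\leq i\leq n.
  \end{equation}
  If it is a reduction chain, then
  \[ \ell(R/\fa)=\sum_{i=0}^n(-1)^i\e(\fa_i). \]
\end{theorem}

\begin{proof}
  Put $\delta_i=\ell(\Ext^d_R(R/\fa_i,R))-\ell(R/\fa_i)$. Apply
  Theorem~\ref{Rees} to $\fc_i\subset\fa_i$ and to
  $\fc_i\subset\fa_{i+1}$. In view of (\ref{eq:chain}) we get
  \[ \delta_i=\ell(R/\fc_i)-\ell(R/\fa_{i+1})-\ell(R/\fa_i)
     =\delta_{i+1}. \]
  Since $\fa_{n+1}=R$, we have $\delta_{n+1}=0$, and (\ref{eq:add})
  follows. The alternating sum of the equations (\ref{eq:add}) is
  $\ell(R/\fa)=\sum_{i=0}^n(-1)^i\ell(R/\fc_i)$. In a reduction chain,
  $\ell(R/\fc_i)=\e(\fa_i)$ by Theorem~\ref{NR}.
\end{proof}

This completes the proof of the main theorem.

\begin{remark}
  The number of steps in \cite[2.1]{CLU} has to be read as the least
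  one, as in Theorem~\ref{existence}, or as an upper bound. A parameter
  ideal is its own only minimal reduction, so a reduction chain cannot
  be prolonged. Theorem~\ref{colength} puts no condition on $n$.
\end{remark}

\begin{remark}
  If $R$ is not Gorenstein, (\ref{eq:add}) can fail for a link that is
  not part of a chain. For a field $k$ and $R=k[[x,y,z]]/(y,z)^2$, the
  ideal $(x)$ links $\fm$ to itself and has colength $3$. Thus in
  Theorem~\ref{colength} the licci hypothesis takes over the role of
  duality.
\end{remark}

\section{Formulas for the Buchsbaum-Rim Multiplicity}\label{modules}

In this section $d=2$, and $M$ is a proper submodule of finite colength
in a free module $F$ of rank $r$. Products of submodules of $F$ are
taken in $\Sym(F)$. The {\em Buchsbaum-Rim multiplicity} of $M$ is
\[ \br(M)=\lim_{q\to\infty}\frac{(r+1)!}{q^{r+1}}\,
   \ell(\Sym_q(F)/M^q), \]
and $U\subset M$ is a {\em reduction} if $M^{q+1}=UM^q$ for some $q$.
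We fix a minimal reduction $U$ of $M$.

\begin{theorem}[Rees~\cite{R}, Buchsbaum-Rim~{\cite[4.5]{BR}}]\label{BR}
  The module $U$ is generated by $r+1$ elements, $\fitt(F/U)$ is a
  reduction of $\fitt(F/M)$, and $\br(M)=\ell(F/U)$.
\end{theorem}

Write $I(\Psi)$ for the ideal of maximal minors of a matrix $\Psi$. We
use the Hilbert-Burch theorem~\cite[1.4.17]{BH} in the following form.
If $\Psi$ has size $s\times(s-1)$ and $I(\Psi)$ is $\fm$-primary, then
$\Psi$ is injective and $w\mapsto\det(\Psi|w)$ induces an isomorphism
$\coker\Psi\cong I(\Psi)$. Consequently
$\Ext^2_R(R/I(\Psi),R)\cong\coker\Psi^T$.

The links in the next lemma go back to Gaeta~\cite{G} and
Artin-Nagata~\cite{AN}, and the equality of lengths is known
(\cite{BR},~\cite{BV}). Hayasaka and Kodiyalam~\cite{HK} use the same
choice of columns over regular rings. We include a proof because
Theorem~\ref{Rees} again does the work.

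\begin{lemma}\label{matrix}
  Let $\Phi$ be an $s\times(s+1)$ matrix with entries in $\fm$, where
  $s\geq1$, such that $N=\coker\Phi$ has finite length. Then there is a
  reduction chain of length $s-1$ from $\fa=I(\Phi)$, and
  $\ell(N)=\ell(R/\fa)$.
\end{lemma}

\begin{proof}
  The case $s=1$ is clear. Let $s\geq2$ and let $\fc$ be any minimal
  reduction of $\fa$. Its two generators are part of a minimal
  generating set of $\fa$~\cite[8.3.3]{HS}. After invertible column
  operations we may therefore write $\Phi=(\Psi|u|v)$ with
  $\fc=(\det(\Psi|u),\det(\Psi|v))$. The ideal $\fa'=I(\Psi)$ lies
  between $\fc$ and $\fm$. Factoring out the two generators of $\fc$
  from $\fa'\cong\coker\Psi$ and from $\fa\cong\coker\Phi^T$, we obtain
  \begin{align*}
    \fa'/\fc&\cong\coker\Phi\cong\Ext^2_R(R/\fa,R)\cong(\fc:\fa)/\fc,\\
    \fa/\fc&\cong\coker\Psi^T\cong\Ext^2_R(R/\fa',R)\cong(\fc:\fa')/\fc.
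  \end{align*}
  In particular $\fa\fa'\subset\fc$, and comparing lengths gives
  $\fa'=\fc:\fa$ and $\fa=\fc:\fa'$. Induction, applied to $\Psi^T$,
  completes the chain. Finally, $\ell(N)=\ell(\fa'/\fc)=\ell(R/\fa)$ by
  (\ref{eq:add}).
\end{proof}

Suppose a module $N\neq0$ of finite length is presented by a matrix
with one more column than rows. Eliminating unit entries brings this
matrix into the form of Lemma~\ref{matrix}, with $s=\mu(N)$ the minimal
number of generators. Let $E(N)=\sum_i(-1)^i\e(\fa_i)$, the sum being
taken along any reduction chain from $\fitt(N)$, and let $E(0)=0$.
Lemma~\ref{matrix} and Theorem~\ref{colength} give
\begin{equation}\label{eq:E}
  E(N)=\ell(N).
\end{equation}

\begin{theorem}\label{brformula}
  Let $s=\mu(F/U)$, so that $s\leq r$, with equality if $M\subset\fm
  F$. There is a reduction chain
  $\fitt(F/U)=\fa_0\sim\dots\sim\fa_{s-1}$, and for every such chain
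  \[ \br(M)=\e(\fitt(F/M))+\sum_{i=1}^{s-1}(-1)^i\e(\fa_i). \]
\end{theorem}

\begin{proof}
  By Theorem~\ref{BR}, we may apply Lemma~\ref{matrix} and (\ref{eq:E})
  to $N=F/U$, and we have $\br(M)=\ell(N)$ and
  $\e(\fa_0)=\e(\fitt(F/M))$.
\end{proof}

\begin{corollary}\label{bourbaki}
  Assume that $M\subset\fm F$ and $r\geq2$.
  \begin{itemize}
  \item[(a)] Given a chain as in Theorem~$\ref{brformula}$, put
    $I=\fa_1$. Then $I\cong F/G$ for a free module $G\subset M$, and
    the image $J$ of $M$ in $I$ satisfies $F/M\cong I/J$ and
    \[ \br(M)=\e(J)-\e(I)+\sum_{i=2}^{r-1}(-1)^i\e(\fa_i). \]
  \item[(b)] Let $J\subset I$ be any $\fm$-primary ideals such that
    $F/M\cong I/J$ and $I$ has finite projective dimension. If $I'$ and
    $J'$ are minimal reductions of $I$ and $J$, then
    \[ \br(M)=\e(J)-\e(I)+E(F/U)-E(I/J')+E(I/I'). \]
  \end{itemize}
\end{corollary}

\begin{proof}
  For (a), arrange the generators of $U$ as the columns of $(\Psi|u|v)$
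  as in the proof of Lemma~\ref{matrix}, with $\fc=\fc_0$, and let $G$
  be the image of $\Psi$. The map $w\mapsto\det(\Psi|w)$ identifies
  $F/G$ with $I$ and sends $U$ onto $\fc_0$. It extends to a ring map
  $\Sym(F)\to R$, which turns $M^{q+1}=UM^q$ into $J^{q+1}=\fc_0J^q$.
  Hence $\e(J)=\e(\fc_0)=\e(\fitt(F/M))$, and Theorem~\ref{brformula}
  applies.

  In (b) the ideal $I$ has projective dimension one, so it is presented
  by a matrix with one more row than columns. As $I'$ and $J'$ have two
  generators each, (\ref{eq:E}) applies to $I/I'$ and $I/J'$. Therefore
  \[ E(I/J')-E(I/I')=\ell(R/J')-\ell(R/I')=\e(J)-\e(I), \]
  and it remains to recall that $\br(M)=E(F/U)$.
\end{proof}

For Gorenstein rings, Theorem~\ref{brformula} and
Corollary~\ref{bourbaki}(a) are \cite[2.4 and 3.1]{CLU}. Under
\cite[Assumption~3.2]{CLU}, the chains that compute $E(F/U)$ and
$E(I/J')$ both have length $r-1$. They share their last ideal if $r$ is
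even and their last two ideals if $r$ is odd. Cancelling these terms in
Corollary~\ref{bourbaki}(b) gives \cite[3.3]{CLU}.

\end{document}
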